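\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\st}{($*$)}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normdot}{\|\cdot\|}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\newcommand{\trinorm}[1]{\tri #1\tri}
\newcommand{\trinormdot}{\tri\cdot\tri}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Strictly convex dual norms from the $\ell_2$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orihuela, Smith and Troyanski proved that, for a scattered compact space
$K$, the space $C(K)^*$ has an equivalent strictly convex dual (lattice)
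norm exactly when $K$ has their topological property {\st}. We give a
short proof, by showing that {\st} makes the $\ell_2$-norm a pointwise
limit of differences of $w^*$-lower semicontinuous lattice seminorms.
Strict convexity then comes from the parallelogram law. We also include a
short proof of their characterisation, by slices, of the Banach spaces
having an equivalent strictly convex norm.
\end{abstract}
\maketitle

\section{Introduction}

We work with real Banach spaces and Hausdorff topological spaces. Let us
say that a function $p$ on a Banach space is \emph{level} at a pair
$(x,y)$ if
\[
p(x)=p(y)=p(\tfrac12(x+y)).
\]
A norm is \emph{strictly convex} if it is level at $(x,y)$ only when $x=y$.

The oldest way of obtaining such a norm, used by Clarkson
\cite{clarkson} and Day \cite{day}, is to borrow it from another space
through a bounded linear injection. For example, let $K$ be compact and
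\emph{scattered}, so that each of its non-empty subsets has a relatively
isolated point. Every Radon measure on $K$ is purely atomic \cite{rudin},
so $C(K)^*=\ell_1(K)\subseteq\ell_2(K)$, and
$(\normdot_1^2+\normdot_2^2)^{1/2}$ is an equivalent strictly convex norm
on $C(K)^*$. However, an equivalent norm on a dual space is a \emph{dual}
norm if and only if it is $w^*$-lower semicontinuous, and this one is not
when $K$ is infinite. Indeed, if $t$ is not isolated then $\delta_t$ is a
$w^*$-limit of measures $\frac12(\delta_s+\delta_{s'})$ with $s\neq s'$.

The existence of a strictly convex dual norm on $C(K)^*$ depends on the
topology of $K$. Raja \cite{raja} constructed one for descriptive compact
spaces, and Smith \cite{smith09} for the wider class of Gruenhage compact
spaces. Orihuela, Smith and Troyanski then isolated a still weaker
condition.

\begin{defn}[{\cite[Definition 2.6]{ost}}]\label{star}
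A sequence $(\mathscr U_n)_{n=1}^\infty$ of families of open subsets of a
topological space is a \emph{{\st}-sequence} if, for each pair of
distinct points $x,y$, there is $n$ such that
\begin{enumerate}
\item[(a)] some member of $\mathscr U_n$ contains $x$ or $y$, and
\item[(b)] no member of $\mathscr U_n$ contains both.
\end{enumerate}
A space with such a sequence is said to \emph{have {\st}}.
\end{defn}

They proved that, for scattered compact $K$, this condition is both
necessary and sufficient \cite[Theorem 3.1]{ost}. Our main purpose is to
give a simpler proof of that theorem. The difficult half is sufficiency.
The proof in \cite{ost} uses a three-parameter family of seminorms. Given
two positive measures, it partitions $K$ into as many as continuum many
pieces, selects a piece on which the measures differ, and reaches a
contradiction through a series of estimates around the largest atom at
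which they disagree. A lattice argument then handles signed measures.

We return instead to the $\ell_2$-norm. Being level at a given pair is
preserved by differences and by pointwise limits, although lower
semicontinuity is not. So it is enough to find $w^*$-lower
semicontinuous seminorms $p_n$ and $r_n$ such that
\[
p_n(\mu)-r_n(\mu)\longrightarrow\norm{\mu}_2
\qquad\text{for all }\mu\in C(K)^*.
\]
This statement concerns one measure at a time, and its proof consists of
an identity for indicator functions and the Cauchy--Schwarz inequality.
The partition, the comparison of atoms and the reduction to positive
measures all disappear. Remark \ref{compare} records what we retain from
\cite{ost}.

The paper \cite{ost} also characterises strictly convex renormability of
general Banach spaces, by a version of {\st} involving slices. The main
tool for that result was later simplified by Smith
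\cite[Section 2]{smith19}, in the course of proving that the dual of an
Asplund space has an equivalent strictly convex dual norm if and only if
its unit sphere has {\st} in the $w^*$-topology. His theorem does not
replace the one on scattered spaces, where {\st} is assumed only of $K$.
The argument in \cite{ost} is the only earlier proof of the latter that we
know. The subject is surveyed in \cite{smith24}, whose final sections we
have not been able to compare with this note.

Section \ref{slices} contains the standard device for combining countably
many functionals into a norm, followed by the characterisation by slices,
where we adapt Smith's simplification. Section \ref{dual} contains the new
argument. Apart from Rudin's theorem quoted above, we rely only on
textbook facts. Section \ref{problems} concerns non-scattered spaces.

\section{Strict convexity and slices}\label{slices}

In this section $X$ is a Banach space and $F\subseteq X^*$ is a
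$1$-norming subspace, that is,
$\norm{x}=\sup\{f(x):f\in F,\ \norm{f}\leq1\}$ for all $x\in X$.
Topological terms refer to $\sigma(X,F)$. In particular, $\normdot$ is
lower semicontinuous. The first result is well known; compare
\cite[Fact II.2.3]{dgz}.

\begin{prop}\label{glue}
Let $p_n$, $n\geq1$, be lower semicontinuous sublinear functionals on
$X$, with $0\leq p_n\leq M_n\normdot$ for some constants $M_n>0$. Then
\[
\trinorm{x}^2=\norm{x}^2+\sum_{n=1}^\infty
\frac{p_n(x)^2+p_n(-x)^2}{2^nM_n^2}
\]
defines an equivalent lower semicontinuous norm. If it is level at
$(x,y)$, then so are $\normdot$ and all the $p_n$.
\end{prop}

\begin{proof}
The triangle inequality follows from that of $\ell_2$, and
$\normdot\leq\trinormdot\leq\sqrt3\,\normdot$. A series of non-negative
lower semicontinuous functions has a lower semicontinuous sum. For any
sublinear $p\geq0$ we have
\[
D(p):=2p(x)^2+2p(y)^2-p(x+y)^2\geq(p(x)-p(y))^2\geq0,
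\]
so $D(p)=0$ precisely when $p$ is level at $(x,y)$. Finally,
$D(\trinormdot)$ is a sum of positive multiples of such quantities, among
them $D(\normdot)$ and each $D(p_n)$.
\end{proof}

A \emph{slice} of $A\subseteq X$ is a set $\{x\in A:f(x)>\lambda\}$, where
$f\in F$ and $\lambda\in\mathbb R$. The set $A$ has \emph{{\st} with
slices} if it has a {\st}-sequence whose families consist of slices of $A$.

\begin{thm}[{\cite[Theorem 2.8]{ost}}]\label{general}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ has an equivalent lower semicontinuous strictly convex norm.
\item $X$ has {\st} with slices.
\item The unit sphere $S_X$ has {\st} with slices.
\item There are sets $X_n\subseteq X$, $n\geq1$, each having {\st} with
slices, such that any two distinct points of $X$ lie in a common $X_n$.
\end{enumerate}
\end{thm}

The argument for (1) $\Rightarrow$ (2) is that of \cite{ost}, in a form
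close to \cite[Corollary 2.9]{gor}. The functions $\varphi_n$ below are
homogeneous versions of those in \cite[Section 2]{smith19}. Homogeneity
spares us the passage to Minkowski functionals of sublevel sets.

\begin{proof}
(1) $\Rightarrow$ (2). Let $\trinormdot$ be as in (1). For rational
$q>0$, let $\mathscr U_q$ consist of the open half-spaces that miss the
closed convex set $\{z:\trinorm{z}\leq q\}$. Given $x\neq y$, choose $q$
with
\[
\trinorm{\tfrac12(x+y)}<q<\max\{\trinorm{x},\trinorm{y}\}.
\]
The Hahn--Banach theorem gives (a). A half-space containing $x$ and $y$
contains their midpoint, which gives (b).

Clearly (2) implies (3) and (4). For (4) $\Rightarrow$ (2), extend each
slice of $X_n$ to the slice of $X$ defined by the same inequality, and
collect the countably many resulting families.

(3) $\Rightarrow$ (1). Take a {\st}-sequence $(\mathscr U_n)$ of families
of slices of $S_X$. Describe each member of $\mathscr U_n$ by a pair
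$(f,\lambda)$, scaled so that $\norm{f}\leq1$ and $|\lambda|\leq1$, and
let $G_n$ be the set of these pairs. Put
\[
\varphi_n(x)=\sup\bigl(\{0\}\cup
\{f(x)-\lambda\norm{x}:(f,\lambda)\in G_n\}\bigr).
\]
Then $p_n=\normdot+\varphi_n$ is the supremum of $\normdot$ and the
functionals $f+(1-\lambda)\normdot$. Hence it is sublinear and lower
semicontinuous, and $0\leq p_n\leq3\normdot$.

Suppose that the norm given by Proposition \ref{glue} is level at
$(x,y)$, where $x\neq y$. Then so are $\normdot$ and all the $\varphi_n$,
and after scaling, $x$, $y$ and $z=\frac12(x+y)$ lie in $S_X$. Choose $n$
satisfying (a) and (b). By (a), the common value $c$ of $\varphi_n$ at
these three points is positive. By (b), for each $(f,\lambda)\in G_n$ one
of $f(x)-\lambda$ and $f(y)-\lambda$ is at most $0$, while the other is at
most $c$. Averaging gives $c=\varphi_n(z)\leq\frac12c$, a contradiction.
\end{proof}

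\section{Dual norms and scattered compact spaces}\label{dual}

We now come to the main theorem. A seminorm $p$ on $C(K)^*$ is a
\emph{lattice} seminorm if $p(\mu)\leq p(\nu)$ whenever $|\mu|\leq|\nu|$.

\begin{thm}[{\cite[Theorem 3.1]{ost}}]\label{scattered}
For a scattered compact space $K$, the following conditions are equivalent.
\begin{enumerate}
\item $K$ has {\st}.
\item $C(K)^*$ has an equivalent strictly convex dual lattice norm.
\item $C(K)^*$ has an equivalent strictly convex dual norm.
\end{enumerate}
\end{thm}

Fix a scattered compact space $K$. As $C(K)^*=\ell_1(K)$, all our
integrals are sums: $\int h\,d|\mu|=\sum_{t\in K}h(t)|\mu(t)|$ for every
bounded function $h$. The next fact is standard.

\begin{lem}\label{lsc}
If $h:K\to[0,\infty)$ is bounded and lower semicontinuous, then the
lattice seminorm $\mu\mapsto\int h\,d|\mu|$ is $w^*$-lower semicontinuous.
\end{lem}

\begin{proof}
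It suffices to show that
$\int h\,d|\mu|=\sup\{\int u\,d\mu:u\in C(K),\ |u|\leq h\}$, where
$\geq$ is clear. Let $G\subseteq\{h>0\}$ be finite and $0<\theta<1$. The
points $t\in G$ have disjoint open neighbourhoods on which
$h>\theta h(t)$. So Urysohn's lemma gives $u\in C(K)$ with $|u|\leq h$ and
$u(t)=\theta h(t)\sgn\mu(t)$ for $t\in G$. Then
$\int u\,d\mu\geq\theta\int_Gh\,d|\mu|-\int_{K\setminus G}h\,d|\mu|$.
Now let $G$ increase and $\theta\to1$.
\end{proof}

The use of {\st} is confined to the following proposition.

\begin{prop}\label{limit}
If $K$ has {\st}, then there are $w^*$-lower semicontinuous lattice
seminorms $p_n,r_n\leq(n+1)\normdot_1$ on $C(K)^*$ such that
$p_n(\mu)-r_n(\mu)\to\norm{\mu}_2$ for every $\mu$.
\end{prop}

\begin{proof}
Let $(\mathscr U_i)$ be a {\st}-sequence and $C_i=\bigcup\mathscr U_i$.
For each $t\in K$ and each $i$, choose a set
$V_i(t)\in\mathscr U_i\cup\{K\setminus C_i\}$ containing $t$, and put
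\[
W_n(t)=\bigcap_{i=1}^nV_i(t),\qquad g_n=\sum_{i=1}^n\ind{C_i}.
\]
Let $A$ be the set of $a:K\to[0,1]$ with $\sum_ta(t)^2\leq1$. For
$a\in A$, spread each value $a(t)$ over $W_n(t)$ by setting
$a_n=\sup_{t\in K}a(t)\ind{W_n(t)}$. Note that $a\leq a_n\leq1$. Define
\[
p_n(\mu)=\sup_{a\in A}\int(g_n+a_n)\,d|\mu|,\qquad
r_n(\mu)=\int g_n\,d|\mu|.
\]
These are lattice seminorms bounded by $(n+1)\normdot_1$.

\emph{Lower semicontinuity.} The function $g_n$ is lower semicontinuous.
So is $\ind{C_i}+\ind{V_i(t)}$, because either $V_i(t)$ is open or this
sum is constant. Moreover,
\begin{equation}\label{identity}
g_n+a(t)\ind{W_n(t)}=\max\Bigl\{g_n,\ \
a(t)-n+\sum_{i=1}^n\bigl(\ind{C_i}+\ind{V_i(t)}\bigr)\Bigr\},
\end{equation}
since the second entry equals $g_n+a(t)$ on $W_n(t)$ and is at most
$g_n+a(t)-1\leq g_n$ elsewhere. Taking the supremum over $t$ shows that
$g_n+a_n$ is lower semicontinuous. By Lemma \ref{lsc}, $p_n$ and $r_n$
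are $w^*$-lower semicontinuous.

\emph{Convergence.} Let $G\subseteq K$ be finite. By Definition
\ref{star}, for any two distinct points there is $i$ such that no member
of $\mathscr U_i\cup\{K\setminus C_i\}$ contains both. Hence, for all
large $n$, every set $W_n(t)$ contains at most one point of $G$. For such
$n$ and all $a\in A$,
\[
\sum_{s\in G}a_n(s)^2\leq\sum_{t\in K}a(t)^2\card(G\cap W_n(t))\leq1.
\]
Using $a\leq a_n\leq1$ and the Cauchy--Schwarz inequality on $G$, we obtain
\[
\norm{\mu}_2=\sup_{a\in A}\int a\,d|\mu|
\leq\sup_{a\in A}\int a_n\,d|\mu|
\leq\norm{\mu}_2+|\mu|(K\setminus G).
\]
The second supremum is $p_n(\mu)-r_n(\mu)$, and $|\mu|(K\setminus G)$ can
be made arbitrarily small by the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scattered}]
We use Section \ref{slices} with $X=C(K)^*$ and $F=C(K)$.

(1) $\Rightarrow$ (2). Apply Proposition \ref{glue} to the seminorms
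$p_1,r_1,p_2,r_2,\dots$ of Proposition \ref{limit}. The resulting
equivalent norm is $w^*$-lower semicontinuous, hence dual, and its
formula shows that it is a lattice norm. If it is level at $(\mu,\nu)$,
then so is every $p_n-r_n$, and therefore so is the limit $\normdot_2$.
The parallelogram law gives $\mu=\nu$.

(2) $\Rightarrow$ (3) is trivial. If (3) holds, then $(C(K)^*,w^*)$ has
{\st} by Theorem \ref{general}, (1) $\Rightarrow$ (2). Since
$t\mapsto\delta_t$ is a homeomorphic embedding of $K$ and {\st} passes to
subspaces, (1) follows.
\end{proof}

\begin{rem}\label{compare}
The seminorms in \cite{ost} are suprema of
$|\mu|(\bigcup_{i\in L}C_i\cup U_1\cup\dots\cup U_k)$, where $L$ is a fixed
finite set and the $U_j$ range over one family of a {\st}-sequence that
has been closed under finite intersections. Two ideas above come from
there: intersecting the families to separate the points of a finite set,
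and adding mass carried by the $C_i$ which is cancelled afterwards. We add
that mass as the \emph{sum} $g_n$ rather than as a union. Near one of its
points, the set $W_n(t)$ can be left only by entering a new $C_i$, and
this raises $g_n$ by at least $1$. This is the meaning of
\eqref{identity}. Thus a single correction serves all the sets $W_n(t)$
at once, and the $\ell_2$-norm can be recovered on the whole of $K$.
\end{rem}

\section{A remaining problem}\label{problems}

Scatteredness was used only to identify $C(K)^*$ with $\ell_1(K)$. With
$X=\ell_1(K)$ and $F=C(K)$, the same proof shows that an arbitrary compact
space $K$ has {\st} if and only if $\ell_1(K)$ has an equivalent strictly
convex $\sigma(\ell_1(K),C(K))$-lower semicontinuous norm. The
$\ell_2$-norm does not detect atomless measures, so our method does not
answer the following question, which is raised again in \cite{smith19}.

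\begin{prob}[{\cite[Problem 5.1]{ost}}]
Does the implication $(1)\Rightarrow(3)$ of Theorem \ref{scattered} hold
for every compact space $K$?
\end{prob}

\end{document}
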